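# Sharp strong convergence rates for explicit Euler schemes for Lévy-driven McKean–Vlasov equations with superlinear coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neelima, Biswas, Kumar, dos Reis and Reisinger proved that tamed Euler schemes for the particle system of a Lévy-driven McKean–Vlasov equation converge with strong order $1/2-\epsilon$. Their result needs of the order of $1/\epsilon$ finite moments. We remove the loss and determine the exact dependence of the rate on the number of moments.

Suppose that the local Lipschitz constant of the drift grows like $|x|^r$, with $r\ge1$, and that the equation preserves $p>2$ moments. An explicit projected Euler scheme with step $h$ then has mean-square error $O(h)$ if $p>r+2$, $O(h\log(1/h))$ if $p=r+2$, and $O(h^{(p-2)/r})$ if $p<r+2$. The supremum over time is inside the expectation, and the constants do not depend on the dimension or on the number of particles. None of the three rates can be improved by any method that uses only the noise increments on the same grid.

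## 1. Setting and results

### 1.1 Setting

Fix $T>0$ and a filtered probability space satisfying the usual conditions. It carries independent $m$-dimensional Wiener processes $W^i$ and Poisson random measures $\pi^i$ with intensity $dt\,\nu(dz)$. The measure $\nu$ is $\sigma$-finite and may be infinite. For $\phi=(\sigma,\gamma)\in\mathbb R^{d\times m}\times L^2(\nu;\mathbb R^d)$ write
$$\|\phi\|^2=|\sigma|^2+\int|\gamma|^2d\nu,\qquad \int\phi_s\,dL^i_s=\int\sigma_s\,dW^i_s+\iint\gamma_s(z)\,\tilde\pi^i(ds,dz),$$
where $\tilde\pi^i$ is the compensated measure. Left limits are understood in stochastic integrals. We write $\mathcal W$ for the quadratic Wasserstein distance, $|\mu|=\mathcal W(\mu,\delta_0)$, and $U^*_t=\sup_{s\le t}|U_s|$.

The coefficients $b_t(x,\mu)$ and $g_t(x,\mu)=(\sigma_t(x,\mu),\gamma_t(x,\mu,\cdot))$ may be random. They are jointly measurable and predictable in $(\omega,t)$. The particle system is
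$$X^i_t=\xi^i+\int_0^tb_s(X^i_s,\mu_s)\,ds+\int_0^tg_s(X^i_s,\mu_s)\,dL^i_s,\qquad \mu_s=\frac1N\sum_{j=1}^N\delta_{X^j_s}.\tag{1}$$

Throughout, there are constants $K\ge1$, $\eta>1$ and $r\ge1$ such that, almost surely and for all arguments:

- **(H1)** $2(x-y)\cdot(b_t(x,\mu)-b_t(y,\lambda))+\eta\|g_t(x,\mu)-g_t(y,\lambda)\|^2\le K(|x-y|^2+\mathcal W^2(\mu,\lambda))$.
- **(H2)** $|b_t(x,\mu)-b_t(y,\lambda)|\le K\big((1+|x|+|y|)^r|x-y|+\mathcal W(\mu,\lambda)\big)$.
- **(H3)** $|b_t(x,\mu)-b_s(x,\mu)|^2+\|g_t(x,\mu)-g_s(x,\mu)\|^2\le K|t-s|$.

We also assume that the $\mathcal F_0$-measurable variables $\xi^i$ and $\Gamma:=1+|b_0(0,\delta_0)|+\|g_0(0,\delta_0)\|$ are square integrable. Then (1) is a monotone equation in $\mathbb R^{Nd}$. It has a unique càdlàg solution, whose second moments are bounded on $[0,T]$; see [12] and [1, Section 3].

For explicit rates we use the following condition, with $p>2$ and $f(x)=|x|^p$.

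- **(C$_p$)** We have $\max_i\mathbb E|\xi^i|^p+\mathbb E\Gamma^p\le K$. There is a measurable process $\Upsilon\ge0$ with $\sup_t\mathbb E\Upsilon_t\le K$ such that, at every $(t,x,\mu)$,
$$b\cdot\nabla f+\tfrac12\operatorname{tr}(\sigma\sigma^{\top}\nabla^2f)+\int\big(f(x+\gamma)-f(x)-\gamma\cdot\nabla f(x)\big)d\nu\le K(\Upsilon_t+|x|^p+|\mu|^p).\tag{2}$$

These hypotheses come from [1]. Conditions (H1)–(H3) follow from its A-6, A-7 and A-8, with $r=\max(1,\chi/2)$, where $\chi$ is the exponent in A-7. Condition (C$_p$) follows from its A-1 and A-5, with $p=p_0$, by Taylor's formula. The only addition is $\Gamma\in L^p$, which is automatic for deterministic coefficients.

### 1.2 Previous results

Theorem 4.1 of [1] states that tamed Euler schemes $Y$ with $n$ steps satisfy
$$\max_i\sup_t\mathbb E|X^i_t-Y^i_t|^2\le Cn^{-2/(2+\epsilon)}\qquad\text{if }p>4\text{ and }p\ge\chi(2+\epsilon)/\epsilon .$$
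It therefore requires $p>\max(4,\chi)$ and gives at best $n^{-(1-\chi/p)}$.

The same loss of $\epsilon$ appears in later work on explicit Euler schemes:

- Zhu, Zhao and Gan [2] treat a larger family of schemes for (1).
- Biswas and Fontbona [3] treat time-irregular drifts, without measure dependence.
- Ding, Wu and Zhang [4] treat a fully implementable scheme, with a Lipschitz jump coefficient and without measure dependence.

Earlier results for ordinary SDEs with jumps are in [5, 6]. Adaptive steps with a Lipschitz jump coefficient are studied in [9].

Order exactly $1/2$ with a superlinear jump coefficient is known for the *implicit* Euler method, with compound Poisson noise and no measure dependence [7]. Milstein-type schemes reach orders close to $1$ [8], but they need differentiable coefficients and iterated integrals.

Even for ordinary Brownian SDEs, the best moment condition I know for order $1/2$ under (H1)–(H2) is $p\ge4r+2$. It is due to Sabanis [10] for tamed schemes, and to Beyn, Isaak and Kruse [11] for an implicit scheme. The projected Euler scheme was introduced in [11], with radius $h^{-1/(2r)}$ and the condition $p\ge6r+2$.

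### 1.3 New results

Let $h=T/n\le1$ and $t_k=kh$. Fix any $c_0>0$, and let $\Pi$ be the Euclidean projection onto the closed ball centred at $0$ of radius
$$R=c_0h^{-1/r}.$$
For any scheme $Y$, write $\lambda_t=\frac1N\sum_j\delta_{Y^j_t}$. The *projected Euler scheme* is given by $Y^i_0=\Pi\xi^i$ and, for $t\in(t_k,t_{k+1}]$,
$$Y^i_t=\Pi\Big(Y^i_{t_k}+(t-t_k)\,b_{t_k}(Y^i_{t_k},\lambda_{t_k})+\int_{t_k}^tg_{t_k}(Y^i_{t_k},\lambda_{t_k})\,dL^i_s\Big).\tag{3}$$
As in [1], the jump integral of the frozen coefficient is taken exactly. Put
$$\Psi(u)=u^2\min(1,hu^r),\qquad S^i=\Gamma+\sup_{t\le T}|X^i_t|,\qquad \Phi=\max_i\mathbb E\Psi(S^i).$$

**Theorem 1 (upper bound).**

(a) The scheme (3) satisfies
$$\max_i\mathbb E\sup_{t\le T}|X^i_t-Y^i_t|^2\le C\Phi,$$
where $C$ depends only on $K,\eta,r,T,c_0$.

(b) Under (C$_p$) we have $\Phi\le C\rho(h)$, where $C$ depends only on $K,r,p,T$ and
$$\rho(h)=\begin{cases}h,&p>r+2,\\ h\log(2/h),&p=r+2,\\ h^{(p-2)/r},&2<p<r+2.\end{cases}$$

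Since $\max(4,\chi)\ge r+2$, the order is exactly $1/2$ for every $p$ for which [1] gives a rate. The theorem also improves the Brownian results quoted above. For example, for $dX=-aX^3dt+X^2dW$ it gives order $1/2$ for all $a>3/2$, whereas the condition $p\ge4r+2$ requires $a\ge9/2$.

For a single equation, let $\mathcal G_n$ be the $\sigma$-field generated by the initial value, the Wiener increments on the grid, and all counts $\pi((t_k,t_{k+1}]\times B)$ with $\nu(B)<\infty$. The grid values of explicit, tamed, projected and implicit Euler schemes are all $\mathcal G_n$-measurable.

**Theorem 2 (lower bounds).** Let $r\ge1$ and $p>2$. The equations below have deterministic coefficients that do not depend on $t$ or $\mu$. They satisfy (H1)–(H3), (C$_p$), and A-5 of [1].

(a) There is a scalar equation with $X_0=1$, and a constant $c>0$, such that
$$\mathbb E\max_{k\le n}|X_{t_k}-\hat X_k|^2\ge c\,\rho(h)$$
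for all $n\ge\max(2,T)$ and all $\mathcal G_n$-measurable $\hat X_0,\dots,\hat X_n$.

(b) There is a two-dimensional equation without jumps, and a constant $c>0$, with the following property. For every $n\ge T$ there is an initial value with $\mathbb E|\xi|^p=1$ such that
$$\mathbb E|X_T-\hat X|^2\ge c\,h^{(p-2)/r}$$
for all $\mathcal G_n$-measurable $\hat X$.

Thus all three rates are optimal, including the logarithm. By (b), the threshold $r+2$ cannot be lowered even for the terminal error of a Brownian SDE. The lower bounds do not concern adaptive grids. If (H2) holds with an exponent below $1$, Theorem 1 applies with $r=1$, but I do not claim optimality for that smaller class when $p\le3$.

Theorem 1(a) is a special case of an estimate that also covers tamed schemes. An *Euler-type scheme* consists of adapted càdlàg processes $Y^i$, and coefficients $\hat b^i_s,\hat g^i_s$ that are constant and $\mathcal F_{t_k}$-measurable on each $(t_k,t_{k+1}]$, such that
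$$Y^i_t=Z^i_t:=\xi^i+\int_0^t\hat b^i_s\,ds+\int_0^t\hat g^i_s\,dL^i_s\qquad\text{whenever }\sup_{s\le t}|Z^i_s|<R.$$
Let $\kappa=\kappa(s)=t_k$ for $s\in(t_k,t_{k+1}]$, and $\kappa(0)=0$. Define
$$\Delta_1=\max_i\mathbb E\int_0^T\big(|\hat b^i_s-b_\kappa(Y^i_\kappa,\lambda_\kappa)|^2+\|\hat g^i_s-g_\kappa(Y^i_\kappa,\lambda_\kappa)\|^2\big)ds,\qquad\Delta_2=\max_i\sup_t\mathbb E|Y^i_t-\Pi Y^i_t|^2.$$

**Theorem 3.** Every Euler-type scheme satisfies
$$\max_i\mathbb E\sup_{t\le T}|X^i_t-\Pi Y^i_t|^2\le C(\Phi+\Delta_1+\Delta_2),$$
where $C$ depends only on $K,\eta,r,T,c_0$.

The scheme (3) is of Euler type, with $\Delta_1=\Delta_2=0$ and $\Pi Y=Y$. So Theorem 3 implies Theorem 1(a). In Section 4 we also use it to remove the $\epsilon$ for the tamed schemes of [1], and we pass to the McKean–Vlasov limit.

**Method.** We apply monotonicity directly between the exact solution and the frozen numerical value, as is done for multivalued equations [16]. The resulting cross term is handled by integration by parts. We stop each particle separately, a variant of the localisation in [15]. The threshold $r+2$ comes from Lemma 4, which bounds the drift by the dissipation, combined with an energy estimate weighted by a running maximum. No higher moments of the increments or of the jumps are used in Theorem 3. The lower bounds use conditional variances, as in Clark and Cameron [14].

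## 2. Two lemmas

Put $Q(x,\mu)=\Gamma^2+|x|^2+|\mu|^2$ and $\eta'=(1+\eta)/2$.

**Lemma 4.** There are constants $K_1,C$, depending only on $K,\eta,r,T$, such that
$$D_t(x,\mu):=K_1Q(x,\mu)-2x\cdot b_t(x,\mu)-\|g_t(x,\mu)\|^2$$
satisfies
$$Q\le D,\qquad\|g\|^2\le CD,\qquad|b|^2\le C(1+|x|)^rD.$$

*Proof.* Fix $\omega,t,\mu$ and omit them from the notation. By (H1)–(H3), $|b(0)|^2+\|g(0)\|^2\le CQ$. Let
$$\beta(x)=b(x)-b(0)-\tfrac K2x,\qquad A=-x\cdot\beta(x).$$
By (H1) and (H2),
$$(x-y)\cdot(\beta(x)-\beta(y))\le0,\qquad\eta\|g(x)-g(0)\|^2\le2A,\qquad|\beta(y)|\le C(1+|y|)^{r+1}.$$
Young's inequality gives $\|g(x)\|^2\le(2\eta'/\eta)A+CQ$ and $-2x\cdot b(x)\ge2A-CQ$. For $K_1$ large it follows that
$$D\ge(1-1/\eta)A+Q.$$
This proves the first two bounds.

For the third we use a quantitative form of the classical argument that monotone maps are locally bounded. Put
$$u=1+|x|,\qquad B=A+u^2,\qquad\varrho=(B/u)^{1/(r+1)}.$$
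Then $B\le CD$. Also $u^2\le B\le Cu^{r+2}$, so $1\le\varrho\le Cu$. If $\beta(x)\ne0$, apply monotonicity with $y=-\varrho\,\beta(x)/|\beta(x)|$:
$$\varrho|\beta(x)|\le A+(x-y)\cdot\beta(y)\le A+Cu\varrho^{r+1}\le CB.$$
Since $r\ge1$,
$$|\beta(x)|^2\le CB^2\varrho^{-2}=CBu\varrho^{r-1}\le Cu^rB.$$
Finally, $|b(x)|^2\le2|\beta(x)|^2+CQ$. ∎

We use Lenglart's inequality [17] in the following form. A locally square-integrable martingale $M$ with $M_0=0$ satisfies
$$\mathbb EM^*_\varsigma\le3\,\mathbb E\langle M\rangle_\varsigma^{1/2}\tag{4}$$
for every bounded stopping time $\varsigma$.

**Lemma 5.** Let $U_t=U_0+\int_0^t\beta_s\,ds+\int_0^t\phi_s\,dL_s$. Let $\varsigma\le T$ be a stopping time and let $\theta>1$. Suppose that a random variable $\Xi$ satisfies
$$|U_0|^2+\int_0^u\big(2U_s\cdot\beta_s+\theta\|\phi_s\|^2\big)ds\le\Xi\qquad\text{for all }u\le\varsigma.$$
Then $\mathbb E(U^*_\varsigma)^2\le C(\theta)\,\mathbb E\Xi$.

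*Proof.* We may assume $\mathbb E\Xi<\infty$. By localisation we may also assume that $\int_0^\varsigma(|\beta_s|+\|\phi_s\|^2)ds$ is bounded, so that $U^*_\varsigma\in L^2$. With $M=\int\phi\,dL$, Itô's formula gives
$$|U_u|^2+\theta\langle M\rangle_u\le\Xi+[M]_u+2\int_0^uU_{s-}\cdot dM_s,\qquad u\le\varsigma.$$
By (4), the expected supremum of the absolute value of the last term is at most
$$6\,\mathbb E\big[U^*_\varsigma\langle M\rangle_\varsigma^{1/2}\big]\le\tfrac12\mathbb E(U^*_\varsigma)^2+18\,\mathbb E\langle M\rangle_\varsigma<\infty.$$
In particular that term is a martingale. Taking expectations at $u=\varsigma$ gives $(\theta-1)\mathbb E\langle M\rangle_\varsigma\le\mathbb E\Xi$. Taking the supremum first gives $\frac12\mathbb E(U^*_\varsigma)^2\le\mathbb E\Xi+19\,\mathbb E\langle M\rangle_\varsigma$. ∎

## 3. Proof of Theorem 3

Let $\Delta=\Phi+\Delta_1+\Delta_2$, which we may assume finite. Since $S^i\ge1$, we have $h\le\Phi$.

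Let $0<\varepsilon\le\min(1,c_0^r)$ be a parameter to be fixed at the end, and put $a=(\varepsilon/h)^{1/r}\le R$. In this section, **constants $C$ depend only on $K,\eta,r,T$**. Constants $C_\varepsilon$ may also depend on $\varepsilon$ and $c_0$.

### Step 0. Notation

Fix a particle and drop its index. Define
$$e=X-Z,\qquad V_t=\Gamma+X^*_t+e^*_t,\qquad w_t=\min(\varepsilon,hV_t^r),\qquad\tau=\inf\{t\le T:V_t\ge a\},$$
with $\inf\emptyset=\infty$. The processes $V$ and $w$ are adapted, càdlàg and nondecreasing. For $s\le t$, both $\Gamma+|X_s|$ and $\Gamma+|Z_s|$ are at most $V_t$. Hence
$$Y_s=\Pi Y_s=Z_s\quad\text{and}\quad h\le w_s=hV_s^r<\varepsilon\qquad(s<\tau).\tag{5}$$

Write $b^X_s,g^X_s,D^X_s,Q^X_s$ for $b_s,g_s,D_s,Q$ evaluated at $(X_s,\mu_s)$. Write $b^Y_s,g^Y_s,D^Y_s,Q^Y_s$ for the same functions evaluated at $(Y_\kappa,\lambda_\kappa)$. Put
$$\zeta_s^2=|\hat b_s-b^Y_s|^2+\|\hat g_s-g^Y_s\|^2,\qquad\mathcal D_s=D^X_s+D^Y_s+\zeta_s^2.$$
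By (H3), $\mathbb E\int_0^T\zeta_s^2ds\le C\Delta$. By Lemma 4 and (5),
$$\|g^X_s\|^2+\|\hat g_s\|^2\le C\mathcal D_s,\qquad h\big(|b^X_s|^2+|b^Y_s|^2+|\hat b_s|^2\big)\le Cw_s\mathcal D_s\qquad(s<\tau).\tag{6}$$

We will apply Gronwall's lemma to the nondecreasing function
$$\mathcal E(t)=\max_i\mathbb E\sup_{s\le t\wedge\tau^i}|e^i_s|^2.$$
It is finite. Indeed, for $s<\tau$ we have $\mathcal D_s\le C(a^{r+2}+|\mu_s|^2+|\lambda_\kappa|^2+\zeta_s^2)$, and the right side is integrable on $\Omega\times[0,T]$ because $\Delta<\infty$. Now use (6), $e_0=0$ and Doob's inequality.

The symbol $\mathcal R(t)$ denotes any bound of the form
$$\mathcal R(t)=C\varepsilon\,\mathcal E(t)+C_\varepsilon\Big(\Delta+\int_0^t\mathcal E(s)\,ds\Big).$$
Sums of such bounds, and their multiples by constants $C$, have the same form. Our goal is to prove $\mathcal E(t)\le\mathcal R(t)$.

Fix $t\le T$, put $\varsigma=t\wedge\tau$, and define the finite quantities
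$$H=\mathbb E[w_\varsigma V_\varsigma^2],\qquad J=\mathbb E\int_0^\varsigma w_s\mathcal D_s\,ds,\qquad I=\mathbb E\int_0^\varsigma V_s^r\big(|X_s-X_\kappa|^2+|Z_s-Z_\kappa|^2\big)ds.$$

### Step 1. The error after the exit time

On $\{\tau\le t\}$ we have $a\le V_\tau\le S+e^*_\tau$. Recall that $R/a=c_0\varepsilon^{-1/r}$. There are two cases.

- If $S\ge a/2$, then $S+R\le C_\varepsilon S$ and $\Psi(S)\ge2^{-r}\varepsilon S^2$.
- If $S<a/2$, then $e^*_\tau\ge a/2$, and so $S+R\le C_\varepsilon e^*_\tau$.

Therefore
$$(S+R)^2\mathbf 1_{\{\tau\le t\}}\le C_\varepsilon\big(\Psi(S)+(e^*_\varsigma)^2\big).$$
Now $|X_s-\Pi Y_s|$ equals $|e_s|$ for $s<\tau$, and it never exceeds $S+R$. Hence, for every particle and every $t$,
$$\mathbb E\sup_{s\le t}|X_s-\Pi Y_s|^2+\mathbb E\big[S^2\mathbf 1_{\{\tau\le t\}}\big]\le C_\varepsilon(\Phi+\mathcal E(t)).\tag{7}$$
Since $\mathcal W^2(\mu_t,\lambda_t)\le\frac1N\sum_j|X^j_t-Y^j_t|^2$, it follows that
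$$\mathbb E\mathcal W^2(\mu_t,\lambda_t)\le C_\varepsilon(\Delta+\mathcal E(t)).\tag{8}$$

### Step 2. Weighted second moments

The function $v\mapsto v^2\min(\varepsilon,hv^r)$ is increasing, and $V_\varsigma\le2\max(S,e^*_\varsigma)$. Thus
$$H\le2^{r+2}\Phi+4\varepsilon\,\mathcal E(t)\le\mathcal R(t).\tag{9}$$

For every particle $j$ we have
$$w_s(S^j)^2\le w_sV_s^2+\Psi(S^j),$$
as one sees by separating the cases $S^j\le V_s$ and $S^j>V_s$. Moreover, for $s<\tau$,
$$Q^X_s+Q^Y_s\le2V_s^2+\frac3N\sum_j(S^j)^2+2\mathcal W^2(\mu_\kappa,\lambda_\kappa).$$
Combining these two inequalities with (8), (9) and $w\le1$ gives
$$\mathbb E\int_0^\varsigma w_s\big(Q^X_s+Q^Y_s+\zeta_s^2\big)ds\le\mathcal R(t).\tag{10}$$

### Step 3. Weighted increments

We claim that
$$I\le C(J+H).\tag{11}$$
Let $U$ be $X$ or $Z$, with drift $\beta$ and noise coefficient $\phi$. For $s<\tau$, split the weight as
$$V_s^r=h^{-1}w_\kappa+h^{-1}(w_s-w_\kappa).$$

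The variable $w_\kappa$ is bounded and $\mathcal F_\kappa$-measurable. The Itô isometry and (6) therefore give
$$\mathbb E\big[\mathbf 1_{\{s<\tau\}}w_\kappa|U_s-U_\kappa|^2\big]\le2\,\mathbb E\int_\kappa^s\mathbf 1_{\{v<\tau\}}w_\kappa\big(h|\beta_v|^2+\|\phi_v\|^2\big)dv\le C\,\mathbb E\int_\kappa^s\mathbf 1_{\{v<\tau\}}w_v\mathcal D_v\,dv.$$
Integrate over $s\in[0,t]$ and divide by $h$. Each $v$ belongs to $(\kappa(s),s)$ for a set of $s$ of length at most $h$. So the first part of the weight contributes at most $CJ$.

For the second part, use $|U_s-U_\kappa|\le2V_\varsigma$ together with the telescoping bound
$$h^{-1}\int_0^\varsigma(w_s-w_\kappa)\,ds\le\sum_k\big(w_{t_{k+1}\wedge\varsigma}-w_{t_k\wedge\varsigma}\big)\le w_\varsigma.$$
This part contributes at most $4H$, which proves (11).

### Step 4. The weighted energy estimate

Let $\Theta=|X|^2+|Z|^2$, so that $0\le\Theta\le2V^2$. By Itô's formula, $\Theta$ is a local martingale plus $\Theta_0+\int_0^\cdot\alpha_s\,ds$, where
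$$\alpha_s=2X_s\cdot b^X_s+\|g^X_s\|^2+2Z_s\cdot\hat b_s+\|\hat g_s\|^2.$$
Since $w$ is nondecreasing, integration by parts gives, for $u\le\varsigma$,
$$-\int_0^uw_{s-}\,d\Theta_s=w_0\Theta_0+\int_{(0,u]}\Theta_s\,dw_s-w_u\Theta_u\le2w_\varsigma V_\varsigma^2.$$
Take expectations along a localising sequence. Since $\alpha\mathbf 1_{[0,\varsigma)}$ is integrable, dominated convergence yields
$$-\mathbb E\int_0^\varsigma w_s\alpha_s\,ds\le2H.\tag{12}$$

Let $s<\tau$. By the definition of $D$,
$$2X_s\cdot b^X_s+\|g^X_s\|^2=K_1Q^X_s-D^X_s,$$
$$2Y_\kappa\cdot\hat b_s+\|\hat g_s\|^2\le K_1Q^Y_s-D^Y_s+2\big(|Y_\kappa|+\|g^Y_s\|\big)\zeta_s+\zeta_s^2.$$
We have $|Y_\kappa|^2+\|g^Y_s\|^2\le CD^Y_s$ by Lemma 4, and $Y_\kappa=Z_\kappa$. Young's inequality now gives
$$\alpha_s\le-\tfrac12\mathcal D_s+C\big(Q^X_s+Q^Y_s+\zeta_s^2\big)+2|Z_s-Z_\kappa||\hat b_s|.$$
For the last term, (5) and (6) give
$$2w_s|Z_s-Z_\kappa||\hat b_s|\le\sqrt\varepsilon\,V_s^r|Z_s-Z_\kappa|^2+\varepsilon^{-1/2}w_s\,h|\hat b_s|^2\le\sqrt\varepsilon\,V_s^r|Z_s-Z_\kappa|^2+C\sqrt\varepsilon\,w_s\mathcal D_s.$$
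Insert these bounds in (12) and use (9)–(11). The result is
$$\tfrac12J\le\mathcal R(t)+C\sqrt\varepsilon\,J.$$
We require $\varepsilon$ to be so small that $C\sqrt\varepsilon\le1/4$ in this inequality. Then
$$H+I+J\le\mathcal R(t)\qquad\text{for every particle.}\tag{13}$$

### Step 5. The measure argument

Put $q_s^2=h+\mathcal W^2(\mu_s,\lambda_\kappa)$. Then
$$q_s^2\le h+\frac2N\sum_j|X^j_s-X^j_\kappa|^2+2\mathcal W^2(\mu_\kappa,\lambda_\kappa).$$
For each $j$, splitting at $\tau^j$ gives
$$\mathbb E\int_0^t|X^j_s-X^j_\kappa|^2ds\le I^j+4\int_0^t\mathbb E\big[(S^j)^2\mathbf 1_{\{\tau^j\le s\}}\big]ds.$$
By (7), (8) and (13),
$$\mathbb E\int_0^tq_s^2\,ds\le\mathcal R(t).\tag{14}$$

### Step 6. The cross term

Write $b^X_s-b^Y_s=F_s+G_s$, where
$$F_s=b_\kappa(X_\kappa,\lambda_\kappa)-b_\kappa(Y_\kappa,\lambda_\kappa).$$
The process $F$ is predictable and constant on each step. By (H2) and (H3),
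$$|G_s|\le C\big(V_s^r|X_s-X_\kappa|+q_s\big)\qquad(s<\tau).\tag{15}$$
If $0<s\le\varsigma$, then $\kappa(s)<\tau$. So (H2) and (5) give
$$h|F_s|\le ChV_\kappa^r|e_\kappa|\le Cw_sV_s.\tag{16}$$

We claim that
$$O:=\sup_{u\le\varsigma}\Big|\int_0^u(Z_s-Z_\kappa)\cdot F_s\,ds\Big|\qquad\text{satisfies}\qquad\mathbb EO\le\mathcal R(t).\tag{17}$$
Let $\ell(s)=\kappa(s)+h-s\in[0,h]$. Integration by parts on each step gives
$$\int_0^u(Z_s-Z_\kappa)\cdot F_s\,ds=-\ell(u)F_u\cdot(Z_u-Z_{\kappa(u)})+\int_0^u\ell(s)F_s\cdot\hat b_s\,ds+\int_0^u\ell(s)F_s\cdot\hat g_s\,dL_s.$$
We bound the three terms uniformly in $u\le\varsigma$.

*The boundary term* is at most $Cw_\varsigma V_\varsigma^2$ in absolute value, by (16).

*The Lebesgue integral* has an integrand bounded by $h|F_s|^2+h|\hat b_s|^2$. Use $F=b^X-b^Y-G$, together with (6), (15) and $hV_s^r\le1$. For $s<\tau$ this gives
$$h|F_s|^2+h|\hat b_s|^2\le C\big(w_s\mathcal D_s+V_s^r|X_s-X_\kappa|^2+q_s^2\big).$$

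*The stochastic integral* has predictable bracket at time $\varsigma$ at most
$$\int_0^\varsigma h^2|F_s|^2\|\hat g_s\|^2ds\le Cw_\varsigma V_\varsigma^2\int_0^\varsigma w_s\mathcal D_s\,ds,$$
by (16) and (6). By (4), the expected supremum of its absolute value is at most $C(H+J)$.

Now (17) follows from (13) and (14).

### Step 7. Conclusion

For $s<\tau$ we have $e_s=(X_s-Y_\kappa)-(Z_s-Z_\kappa)$. Therefore
$$e_s\cdot(b^X_s-\hat b_s)=(X_s-Y_\kappa)\cdot(b^X_s-b^Y_s)-(Z_s-Z_\kappa)\cdot(F_s+G_s)+e_s\cdot(b^Y_s-\hat b_s).$$
Since $\eta'<\eta$, we also have
$$\eta'\|g^X_s-\hat g_s\|^2\le\eta\|g^X_s-g^Y_s\|^2+C\zeta_s^2.$$
Apply (H1) to the pair $(X_s,\mu_s)$, $(Y_\kappa,\lambda_\kappa)$, and use (15). This gives
$$\begin{aligned}2e_s\cdot(b^X_s-\hat b_s)+\eta'\|g^X_s-\hat g_s\|^2\le{}&C\Big(|e_s|^2+V_s^r\big(|X_s-X_\kappa|^2+|Z_s-Z_\kappa|^2\big)+q_s^2+\zeta_s^2\Big)\\&-2(Z_s-Z_\kappa)\cdot F_s.\end{aligned}$$

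Let $\Xi$ be $2O$ plus the integral over $[0,\varsigma]$ of the first term on the right. By (13), (14) and (17), $\mathbb E\Xi\le\mathcal R(t)$. Lemma 5, with $U=e$ and $\theta=\eta'$, gives $\mathbb E(e^*_\varsigma)^2\le\mathcal R(t)$. Taking the maximum over the particles,
$$\mathcal E(t)\le C\varepsilon\,\mathcal E(t)+C_\varepsilon\Big(\Delta+\int_0^t\mathcal E(s)\,ds\Big).$$

The constant $C$ does not depend on $\varepsilon$. Fix $\varepsilon$ so that $C\varepsilon\le1/2$ and the requirement of Step 4 holds. Since $\mathcal E$ is bounded, Gronwall's lemma gives $\mathcal E(T)\le C_\varepsilon\Delta$. The theorem follows from (7). ∎

## 4. Rates and consequences

### Proof of Theorem 1(b)

Apply Itô's formula to $|X^i|^p$. The jump remainder in (2) is nonnegative by convexity. By (2), it is pathwise integrable against $\nu(dz)\,ds$, so it can be compensated. Also $|\mu_s|^p\le\frac1N\sum_j|X^j_s|^p$. Localisation and Fatou's lemma give, for every stopping time $\varsigma\le T$,
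$$\mathbb E|X^i_\varsigma|^p\le C+C\,\mathbb E\int_0^\varsigma\Big(|X^i_s|^p+\frac1N\sum_j|X^j_s|^p\Big)ds.\tag{18}$$

Take $\varsigma=t\wedge\inf\{s:\max_j|X^j_s|>l\}$, apply Gronwall's lemma, and let $l\to\infty$. This gives $\max_i\sup_t\mathbb E|X^i_t|^p\le C$. So the right side of (18) is at most $C$ for every $\varsigma$.

Now take $\varsigma=T\wedge\inf\{s:|X^i_s|>u\}$. Together with $\mathbb E\Gamma^p\le K$, this gives
$$\mathbb P(S^i>u)\le Cu^{-p}.$$
Hence
$$\mathbb E\Psi(S^i)=\int_0^\infty\Psi'(u)\,\mathbb P(S^i>u)\,du\le h+Ch\int_1^{h^{-1/r}}u^{r+1-p}du+C\int_{h^{-1/r}}^\infty u^{1-p}du\le C\rho(h).\qquad∎$$

### Tamed schemes

**Corollary 6.** Assume (C$_p$) with $p>r+2$. Let $Y$ be an Euler-type scheme whose $p$-th moments are bounded uniformly in $i,t,n,N$. Then, with $C$ independent of $n$ and $N$,
$$\max_i\sup_t\mathbb E|X^i_t-Y^i_t|^2\le C(h+\Delta_1).$$

*Proof.* We have $\Delta_2\le R^{2-p}\max_i\sup_t\mathbb E|Y^i_t|^p\le Ch$. Apply Theorem 3, Theorem 1(b) and the triangle inequality. ∎

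The tamed schemes of [1] are of Euler type with $Y=Z$. Lemma 4.2 of [1] provides the required moment bound under that paper's assumptions A-1, B-1 and B-2.

The concrete taming in [1, Section 5.1], taken without switching, divides all coefficients by $1+n^{-1/2}|x|^\chi$. For it, the integrand in $\Delta_1$ is at most
$$Cn^{-1}|Y_\kappa|^{2\chi}\big(|Y_\kappa|^{\chi+2}+Q(Y_\kappa,\lambda_\kappa)\big).$$
If $p\ge3\chi+2$, Hölder's inequality gives $\Delta_1\le C/n$. Moments of this order are already used in [1] to verify its assumption B-3. So that scheme also has order exactly $1/2$.

### The McKean–Vlasov limit

Suppose that the coefficients are deterministic and that the $\xi^i$ are i.i.d. Let $\bar X^i$ solve (1) with $\mu_s$ replaced by $\operatorname{Law}(\bar X^i_s)$. By [1, Theorem 2.1], whose coercivity hypothesis follows from Lemma 4, there is a unique solution with bounded second moments. Put
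$$\bar S=\Gamma+\sup_{t\le T}|\bar X^1_t|,\qquad\epsilon_N=\int_0^T\mathbb E\,\mathcal W^2\Big(\frac1N\sum_j\delta_{\bar X^j_t},\operatorname{Law}(\bar X^1_t)\Big)dt.$$

**Corollary 7.** The scheme (3) satisfies
$$\max_i\mathbb E\sup_{t\le T}|\bar X^i_t-Y^i_t|^2\le C\big(\mathbb E\Psi(\bar S)+\epsilon_N\big).$$
The right side tends to $0$ as $h\to0$ and $N\to\infty$, assuming only $\xi^1\in L^2$. Under (C$_p$), the error is at most $C(\rho(h)+\epsilon_N)$.

*Proof.* By (H1), Lemma 5 applies to $X^i-\bar X^i$ on $[0,t]$ with
$$\Xi=K\int_0^t\big(|X^i_s-\bar X^i_s|^2+\mathcal W^2(\mu_s,\operatorname{Law}(\bar X^1_s))\big)ds.$$
The triangle inequality for $\mathcal W$ and Gronwall's lemma give
$$\max_i\mathbb E\sup_t|X^i_t-\bar X^i_t|^2\le C\epsilon_N.$$
Since $\Psi(u+v)\le2^{r+2}\Psi(u)+4v^2$, it follows that $\Phi\le C(\mathbb E\Psi(\bar S)+\epsilon_N)$. Both error bounds now follow from Theorem 1.

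Lemma 4 gives $2x\cdot b+\theta\|g\|^2\le K_1Q$ for some $\theta>1$. So $\bar S\in L^2$ by Lemma 5, and $\mathbb E\Psi(\bar S)\to0$ by dominated convergence. Finally, $\epsilon_N\to0$ by the law of large numbers in $\mathcal W$ and dominated convergence. ∎

For $p>4$, Theorem 1 of [13] bounds $\epsilon_N$ by a dimension-dependent constant times $N^{-1/2}$ if $d<4$, $N^{-1/2}\log(1+N)$ if $d=4$, and $N^{-2/d}$ if $d>4$. These are the particle rates in [1].

## 5. Proof of Theorem 2

### Part (a)

**The equation.** Fix a large $A$, depending on $p$ and $r$. Put
$$x_j=A^j,\qquad\ell_j=A^{jr},\qquad q=A^{-p}.$$
For $j\ge0$, let $\psi_j$ be the continuous function that vanishes outside $(x_{j-1},x_{j+1})$, satisfies $\psi_j(x_j)=x_j$, and is affine on $[x_{j-1},x_j]$ and on $[x_j,x_{j+1}]$. The marks of the Poisson measure are $(j,\pm)$, $j\ge0$, with
$$\nu(j,+)=q\ell_j,\qquad\gamma(x,(j,+))=(A-1)\psi_j(x),$$
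$$\nu(j,-)=(1-q)\ell_j,\qquad\gamma(x,(j,-))=-\psi_j(x).$$
Take $\sigma=0$, $X_0=1$ and
$$b(x)=\int\gamma(x,z)\,\nu(dz)=-(1-qA)\sum_{j\ge0}\ell_j\psi_j(x).$$

The drift cancels the compensator, so $X$ is a Markov chain. From $x_j$ it jumps at rate $\ell_j$, to $x_{j+1}$ with probability $q$ and to the absorbing state $0$ otherwise. Only the marks $(j,\pm)$ act at $x_j$. We let the Poisson measure and the chain run on $[0,\infty)$.

**The hypotheses.** All coefficients vanish on $(-\infty,x_{-1}]$. On $(x_{j-1},x_j)$, with $j\ge0$ and $\alpha=A/(A-1)$,
$$b'=-(1-qA)\,\alpha\,\ell_j\big(1-A^{-r-1}\mathbf 1_{j\ge1}\big),$$
$$\int|\partial_x\gamma|^2d\nu=\big(q(A-1)^2+1-q\big)\,\alpha^2\ell_j\big(1+A^{-r-2}\mathbf 1_{j\ge1}\big).$$
Since $p>2$, these expressions divided by $\ell_j$ tend to $-1$ and $1$ as $A\to\infty$, uniformly in $j$. So for large $A$, almost everywhere,
$$2b'+\tfrac32\int|\partial_x\gamma|^2d\nu\le0,\qquad|b'(x)|\le2A^r|x|^r.$$
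Integration and the Cauchy–Schwarz inequality give (H1), with $\eta=3/2$, and (H2). Condition (H3) is trivial.

The left side of (2) equals $\sum_j\ell_j(n_j(x)^p-|x|^p)$, where
$$n_j(x)=\big(q\,|x+(A-1)\psi_j(x)|^p+(1-q)\,|x-\psi_j(x)|^p\big)^{1/p}.$$
We have $n_j(x)=|x|$ at $x_j$ and outside $(x_{j-1},x_{j+1})$. On each of $[x_{j-1},x_j]$ and $[x_j,x_{j+1}]$, the function $n_j$ is a norm of an affine function, and hence convex. Thus $n_j(x)\le|x|$ everywhere, and (C$_p$) holds. In dimension one, Taylor's formula shows that the left side of (2) is $p/2$ times the left side of A-5 in [1]. So A-5 holds too.

**Occupation of the levels.** Below, $c>0$ denotes constants depending only on $p,r,T$. Consider the indices $j$ with $2\ell_j\le n$.

Realise the chain through independent exponential holding times $E_i$ with rates $\ell_i$, independent of the choices of direction. Since $\sum_i\mathbb EE_i<\infty$, and each $E_i$ is arbitrarily small with positive probability, we have $\mathbb P(\sum_iE_i\le T/2)>0$.

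Hence, with probability at least $cq^j$, the chain reaches $x_j$ by time $T/2$ and stays there for a time at least $T/(2\ell_j)$. On this event it is at $x_j$ at no fewer than $\lfloor n/(2\ell_j)\rfloor\ge n/(4\ell_j)$ grid points of $[0,T)$. Therefore
$$\sum_{k<n}\mathbb P(X_{t_k}=x_j)\ge c\,q^jn/\ell_j.\tag{19}$$

**Ambiguous steps.** Let $B_{j,k}$ be the event that all of the following hold:

- $X_{t_k}=x_j$.
- The step $(t_k,t_{k+1}]$ contains exactly one mark $(j,+)$, exactly one mark $(j,-)$, and no mark $(j+1,\pm)$.
- The first mark $(j+1,\pm)$ after $t_{k+1}$ is $(j+1,-)$.

By independence, and since $h\ell_j\le T/2$,
$$\mathbb P(B_{j,k})=\mathbb P(X_{t_k}=x_j)\,q(1-q)^2(h\ell_j)^2e^{-h(\ell_j+\ell_{j+1})}\ge c\,(\ell_j/n)^2\,\mathbb P(X_{t_k}=x_j).\tag{20}$$

On $B_{j,k}$, the value $X_{t_{k+1}}$ is $x_{j+1}$ if the mark $(j,+)$ comes first, and $0$ otherwise. Condition on $\mathcal G_n$ and on the Poisson measure outside this step. Both $B_{j,k}$ and $\hat X_{k+1}$ are measurable with respect to this information, while the two orders remain equally likely. Therefore
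$$\mathbb E\big[\mathbf 1_{B_{j,k}}|X_{t_{k+1}}-\hat X_{k+1}|^2\big]\ge\tfrac14x_{j+1}^2\,\mathbb P(B_{j,k}).$$

On $B_{j,k}$ the chain leaves $x_j$ for good during step $k$, and the highest state it ever visits is $x_j$ or $x_{j+1}$. So each outcome belongs to at most two of these events. Using (19) and (20),
$$\mathbb E\max_k|X_{t_k}-\hat X_k|^2\ge\frac18\sum_{j:\,2\ell_j\le n}\ \sum_{k<n}x_{j+1}^2\,\mathbb P(B_{j,k})\ge\frac cn\sum_{j\ge0:\ 2A^{jr}\le n}A^{j(r+2-p)}.$$
The last sum is at least $1$ if $p>r+2$, at least $c\log n$ if $p=r+2$, and at least $cn^{(r+2-p)/r}$ if $p<r+2$. This gives the lower bound $c\rho(h)$ in each case. ∎

### Part (b)

Let $W$ be scalar, and consider $X=(U,V)$ given by
$$dU=-a|U|^rU\,dt,\qquad dV=|U|^{r/2}U\,dW.$$
Choose $a$ with $2a\ge p-1$ and $a(r+1)\ge(1+r/2)^2$. The first inequality gives A-5 of [1], and hence (2). The second gives (H1) with $\eta=2$, by the derivative argument used in part (a). Conditions (H2) and (H3) are clear.

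Let $\xi=(h^{-1/r},0)$ with probability $h^{p/r}$, and $\xi=0$ otherwise. Then $\mathbb E|\xi|^p=1$. On $\{\xi\ne0\}$ we have $U_t=h^{-1/r}(1+art/h)^{-1/r}$, so
$$V_T=h^{-1/r-1/2}\int_0^T\varphi(t/h)\,dW_t,\qquad\varphi(u)=(1+aru)^{-1/r-1/2}.$$

Put $\bar\varphi=\int_0^1\varphi(u)\,du$. The centred Gaussian variable $\int_0^h(\varphi(t/h)-\bar\varphi)\,dW_t$ is independent of the $\sigma$-field generated by $\mathcal G_n$ and the increments of $W$ after time $h$. The remaining part of $V_T$ is measurable with respect to that $\sigma$-field. Hence every $\mathcal G_n$-measurable $\hat X$ satisfies
$$\mathbb E|X_T-\hat X|^2\ge h^{p/r}\,h^{-2/r}\int_0^1(\varphi(u)-\bar\varphi)^2du=c\,h^{(p-2)/r}.\qquad∎$$

## References

1. Neelima, S. Biswas, C. Kumar, G. dos Reis, C. Reisinger, *Well-posedness and tamed Euler schemes for McKean–Vlasov equations driven by Lévy noise*, arXiv:2010.08585.
2. J. Zhu, Y. Zhao, S. Gan, *Euler-type methods for Lévy-driven McKean–Vlasov SDEs with super-linear coefficients: mean-square error analysis*, arXiv:2509.09302.
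3. S. Biswas, J. Fontbona, *An explicit Euler-type scheme for Lévy-driven SDEs with superlinear and time-irregular coefficients*, arXiv:2510.18222.
4. Y. Ding, S. Wu, Y. Zhang, *Strong convergence and temporal-spatial regularity for tamed Euler approximations of Lévy-driven SDEs*, arXiv:2604.24319.
5. C. Kumar, S. Sabanis, *On explicit approximations for Lévy driven SDEs with super-linear diffusion coefficients*, arXiv:1611.03417.
6. Z. Chen, S. Gan, X. Wang, *Mean-square approximations of Lévy noise driven SDEs with super-linearly growing diffusion and jump coefficients*, arXiv:1812.03069.
7. Z. Chen, S. Gan, *Convergence and stability of the backward Euler method for jump-diffusion SDEs with super-linearly growing diffusion and jump coefficients*, J. Comput. Appl. Math. 363 (2020).
8. S. Biswas, C. Kumar, C. Reisinger, V. Schwarz, *Milstein-type schemes for McKean–Vlasov SDEs driven by Brownian motion and Poisson random measure (with super-linear coefficients)*, arXiv:2411.11759.
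9. N. K. Tran, T.-T. Kieu, D.-T. Luong, H.-L. Ngo, *On the infinite time horizon approximation for Lévy-driven McKean–Vlasov SDEs with non-globally Lipschitz continuous and super-linearly growth drift and diffusion coefficients*, arXiv:2401.03977.
10. S. Sabanis, *Euler approximations with varying coefficients: the case of superlinearly growing diffusion coefficients*, Ann. Appl. Probab. 26 (2016).
11. W.-J. Beyn, E. Isaak, R. Kruse, *Stochastic C-stability and B-consistency of explicit and implicit Euler-type schemes*, J. Sci. Comput. 67 (2016).
12. I. Gyöngy, N. V. Krylov, *On stochastic equations with respect to semimartingales I*, Stochastics 4 (1980).
13. N. Fournier, A. Guillin, *On the rate of convergence in Wasserstein distance of the empirical measure*, Probab. Theory Related Fields 162 (2015).
14. J. M. C. Clark, R. J. Cameron, *The maximum rate of convergence of discrete approximations for stochastic differential equations*, Lecture Notes in Control and Information Sciences 25, Springer (1980).
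15. D. J. Higham, X. Mao, A. M. Stuart, *Strong convergence of Euler-type methods for nonlinear stochastic differential equations*, SIAM J. Numer. Anal. 40 (2002).
16. M. Eisenmann, M. Kovács, R. Kruse, S. Larsson, *Error estimates of the backward Euler–Maruyama method for multi-valued stochastic differential equations*, BIT 62 (2022).
17. E. Lenglart, *Relation de domination entre deux processus*, Ann. Inst. H. Poincaré B 13 (1977).
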